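# The Routh obstruction excludes every Tonelli Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlamov proved that a mechanical system reduced by an abelian symmetry group has a global Lagrangian *with the reduced kinetic energy as its quadratic part* if and only if a cohomology class vanishes. We remove this prescribed form. When the reduced configuration space is closed and the class is nonzero, the reduced equations are not the Euler–Lagrange equations of any Tonelli Lagrangian, autonomous or time-periodic. There is no restriction on the dimension, metric or potential, and no upper bound on the growth of the Lagrangian. On surfaces, autonomous hyperregular Lagrangians of any signature are also excluded. Compactness cannot be dropped.

## 1. Known results and new results

All data are smooth. Let $(S,g)$ be a connected Riemannian $n$-manifold, $U$ a function on $S$, and $\sigma$ a closed 2-form. Write $g=\langle\cdot,\cdot\rangle$, define $Y$ by $\sigma(a,c)=\langle Ya,c\rangle$, and consider
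$$\nabla_t\dot q=Y\dot q-\operatorname{grad}U.\tag{1}$$
Wherever $\sigma=d\alpha$, this is the Euler–Lagrange equation of $\frac12|v|^2-\alpha(v)-U$.

Kharlamov's reduced systems [K] have this form. There $S$ is the quotient of the configuration space by the symmetry group, $U$ is the amended potential, and $-\sigma$ is the curvature of the mechanical connection paired with the momentum. His local Lagrangians are the functions just written. His obstruction $c$ is the Čech class of their differences, so $c=0$ exactly when $\sigma$ is exact.

**Previous results.** Theorem 3 of [K] says that (1) has a global Lagrangian of the form
$$\tfrac12|v|^2+(\text{1-form})(v)+(\text{function on }S)$$
if and only if $c=0$. Takens [T] and Anderson–Duchamp [AD] give the general obstruction to a global Lagrangian once the variational multiplier, here the Hessian $\partial^2L/\partial v^2$, has been fixed. The most recent result I know is Lackey's [L, Theorem 7.6]. It treats second-order equations on a Riemannian manifold and again fixes the multiplier to be $g$. For the monopole on a sphere it excludes only Lagrangians with that multiplier [L, Example 7.8].

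These results do not decide whether (1) has a global Lagrangian with a different Hessian. Other multipliers can exist, and Example 1 below shows that changing the multiplier can remove the obstruction. The classification of multipliers is a local theory, due to Douglas [D] for $n=2$ and incomplete in higher dimensions; see [DP].

**New results.** Say that $L$ *generates* (1) if every solution of (1) solves its Euler–Lagrange equation. A Lagrangian is:

- *regular* if its fibre Hessian is nondegenerate;
- *hyperregular* if its Legendre map $TS\to T^*S$ is a diffeomorphism;
- *Tonelli* if its fibre Hessian is positive definite and $L(q,v)/|v|\to\infty$ as $|v|\to\infty$ in each fibre.

On a closed manifold the last limit is uniform, by convexity and Dini's theorem. All the Lagrangians allowed in Kharlamov's theorem are Tonelli.

**Theorem A.** *Let $S$ be closed. The following are equivalent.*

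1. *$\sigma$ is exact.*
2. *Equation (1) is generated by a Tonelli Lagrangian.*
3. *Equation (1) is generated by a time-periodic Tonelli Lagrangian.*

*In particular, a reduced system of [K] on a closed manifold has a global Tonelli Lagrangian if and only if $c=0$.*

To my knowledge, the implications from 2 and 3 to 1 are new, even for surfaces. There are two complements, both for autonomous Lagrangians.

**Theorem B.** *On a closed surface, (1) is generated by a hyperregular Lagrangian, of any signature, if and only if $\sigma$ is exact.*

**Theorem C.** *Consider a rigid body with a fixed point in an axially symmetric potential. Suppose its principal moments of inertia are positive and satisfy the physical inequalities $2I_i\le I_1+I_2+I_3$. At nonzero momentum, the reduced system is not generated by any regular Lagrangian, even on a neighbourhood of the zero section of $TS^2$.*

**Method and credit.** At high velocity, (1) approaches the geodesic equation, whose 2-homogeneous Lagrangians are known to be holonomy invariant [EM, Lemma 4.3]. We prove an asymptotic version of this invariance. We then use Hodge theory to show that the harmonic part of $\sigma$ vanishes on larger and larger parallel subbundles. The truncation in §3 is a variant of the Maupertuis construction. The scales there are chosen as in the method of Pólya peaks, and (12) is an instance of the familiar weak continuity of Jacobian-type expressions.

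## 2. Preliminaries and the proof scheme

In §§2–4, $S$ is closed.

For a function or tensor $F(q,v)$ on $TS$, let $\partial F$ be the fibre derivative. Let $\nabla F$ be the horizontal derivative, taken with $v$ parallel transported. These derivatives commute, and $\nabla v=0$. Write $\vartheta=\sum v^i\partial_i$ for the Euler operator. We identify vectors with covectors, and symmetric forms with endomorphisms, using $g$. Bases $e_i$ are orthonormal.

An object on the fibres is *parallel* if it is invariant under all parallel transports. Fibre integration against a parallel test function commutes with $\nabla$. Test functions are smooth and compactly supported.

Suppose $L$ generates (1). Put
$$A=\partial^2L,\qquad E=\vartheta L-L,\qquad u=\operatorname{grad}U.$$
The Euler–Lagrange equation $\nabla_t\partial L=\nabla L$ becomes the identity
$$\nabla_v\partial L-\nabla L+A\,(Yv-u)=0\tag{2}$$
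on $TS$. Differentiate in $v$ and take the skew and symmetric parts. This gives two identities of Helmholtz type:
$$2(\nabla_a\partial_cL-\nabla_c\partial_aL)+A(Ya,c)-A(Yc,a)=0,\tag{3}$$
$$\nabla_tA=\tfrac12(YA-AY)\quad\text{along solutions of (1)}.\tag{4}$$
Since $\nabla_aE=\langle\nabla_a\partial L,v\rangle-\nabla_aL$, equations (2) and (3) give
$$\nabla_aE=-\tfrac12A(v,Ya)-\tfrac12A(Yv,a)+A(u,a).\tag{5}$$

Let $\beta=\langle B\cdot,\cdot\rangle$ be the harmonic representative of $[\sigma]$. We use three standard facts.

**(H1)** For every vector field $Z$, we have $\int_S\sum_i\langle\nabla_{Be_i}Z,e_i\rangle=0$. This says that $\beta$ is coclosed.

**(H2)** For every parallel bilinear form $\Theta$ on skew endomorphisms,
$$\int_S\Theta(Y,B)=\int_S\Theta(B,B).$$
Indeed, a parallel endomorphism of $\Lambda^2T^*S$ commutes with the Hodge Laplacian (Chern [C]; see also [SW]). It therefore sends $\beta$ to a harmonic form, which is orthogonal to the exact form $\sigma-\beta$.

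**(H3)** If $Z,Z'$ are $C^1$ sections of mutually orthogonal parallel subbundles, then
$$\int_S\operatorname{tr}(\nabla Z\circ\nabla Z')=\int_S\operatorname{div}Z\,\operatorname{div}Z'.$$
By the Bochner–Yano formula, the right side minus the left is $\int_S\operatorname{Ric}(Z,Z')$. This vanishes because the metric is locally a product.

Now let $L$ be Tonelli. Adding a constant, assume $L\ge0$. Call a parallel subbundle $\mathcal F\subset TS$ *admissible* if
$$Y\mathcal F\subset\mathcal F,\qquad B\mathcal F=0.$$
The zero subbundle is admissible. Given an admissible $\mathcal F\ne TS$, put
$$\mathcal K=\mathcal F^\perp,\qquad \Lambda(r)=\max\{L(q,w):q\in S,\ w\in\mathcal K_q,\ |w|\le r\},\qquad \mu=\frac1{n+6}.$$
By skew symmetry, $Y$ preserves $\mathcal K$ and the image of $B$ lies in $\mathcal K$.

**Proposition 1.** *If $\Lambda(r)/r^{1+\mu}$ is unbounded on $[1,\infty)$, then $\mathcal F$ is properly contained in an admissible subbundle.*

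**Proposition 2.** *If $\Lambda(r)/r^{1+\mu}$ is bounded on $[1,\infty)$, then $B=0$.*

**Proof of Theorem A from the propositions.** The implications $1\Rightarrow2\Rightarrow3$ are clear.

For a time-periodic $L$, identity (2) acquires the term $\frac{\partial}{\partial t}\partial L$. The identity is linear in $L$, with coefficients independent of time. So the average of $L$ over a period is a Tonelli Lagrangian satisfying (2). This proves $3\Rightarrow2$.

Assume 2, and take an admissible $\mathcal F$ of maximal rank. If $\mathcal F=TS$, then $B=0$. Otherwise, maximality and Proposition 1 show that Proposition 2 applies, and again $B=0$. Thus $\sigma$ is exact. ∎

## 3. Fast growth: proof of Proposition 1

### Step 1. Rescaling

Let $\rho_j$ maximize $\Lambda(r)/r^{1+\mu}$ on $[1,j]$, and put $\lambda_j=\Lambda(\rho_j)$. Then $\rho_j,\lambda_j\to\infty$. Choose $R_j\to\infty$ so slowly that
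$$\varepsilon_j:=\lambda_j^{-1}\max\{L(q,v):|v|\le R_j^2\}\longrightarrow0.$$
We may assume $R_j\ge1\ge\varepsilon_j$.

Let $T_j$ be multiplication by $R_j$ on $\mathcal F$ and by $\rho_j$ on $\mathcal K$. It is parallel, it commutes with $Y$, and $T_j^{-1}\to0$. Set
$$L_j(q,v)=\lambda_j^{-1}L(q,T_jv),\qquad u_j=T_j^{-1}u,\qquad D_a=\nabla_{T_ja}.$$
We suppress the dependence of $D$ on $j$. Let $A_j$ and $E_j$ be the Hessian and energy of $L_j$. Along solutions of
$$\dot q=T_jv,\qquad \nabla_tv=Yv-u_j,\tag{6}$$
the energy $E_j$ is constant and $\nabla_t\partial L_j=DL_j$. Identity (5) holds with $D,E_j,A_j,u_j$ in place of $\nabla,E,A,u$.

For $z\in\mathcal F$ with $|z|\le R_j$, we have $L_j(q,z)\le\varepsilon_j$. For $w\in\mathcal K$ with $|w|\le1$, the choice of $\rho_j$ gives $L_j(q,w)\le\varepsilon_j+|w|^{1+\mu}$. By convexity,
$$0\le L_j(q,z+w)\le\varepsilon_j+2|w|^{1+\mu}\qquad(|z|\le R_j/2,\ |w|\le1/2).\tag{7}$$

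### Step 2. Truncation

The functions $L_j$ need not be locally bounded uniformly in $j$. For $b>0$, define
$$\Phi_j(q,v,b)=\min_{t\ge1}\ t\bigl(L_j(q,v/t)+b\bigr).$$
The expression being minimized is jointly convex in $(v,t)$ and affine in $b$. Hence $\Phi_j$ is convex in $v$ and concave in $b$.

The $t$-derivative of that expression is $b-E_j(q,v/t)$. Along each ray from the origin, $E_j$ increases from a nonpositive value to $+\infty$, with positive derivative away from the origin. So the minimizer $\gamma_j$ is as follows.

- On $\{E_j\le b\}$, $\gamma_j=1$.
- On $\{E_j>b\}$, $\gamma_j$ is the smooth function, 1-homogeneous in $v$, defined by $E_j(q,v/\gamma_j)=b$.

Thus $\gamma_j$ is locally Lipschitz, and
$$\partial\Phi_j=(\partial L_j)(q,v/\gamma_j),\qquad D\Phi_j=\gamma_j\,(DL_j)(q,v/\gamma_j),\qquad \partial_b\Phi_j=\gamma_j.$$
In particular, $\Phi_j$ is locally $C^{1,1}$ and piecewise smooth. Define
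$$\Psi_j=\vartheta\Phi_j-\Phi_j=\min(E_j-b,0),\qquad M_j=\gamma_j\,\partial^2\Phi_j,\qquad \hat A_j=\mathbf 1_{\{E_j<b\}}A_j.$$
Then
$$0\le\hat A_j\le\partial^2\Phi_j\le M_j,\qquad \hat A_jv=\partial\Psi_j.$$

Off the hypersurface $E_j=b$, we have
$$D_v\partial\Phi_j-D\Phi_j+M_j\,(Yv-\gamma_ju_j)=0,\tag{8}$$
$$D_a\Psi_j=-\tfrac12\hat A_j(v,Ya)-\tfrac12\hat A_j(Yv,a)+\hat A_j(u_j,a).\tag{9}$$
Equation (9) follows from the rescaled (5). On $\{E_j<b\}$, equation (8) is the rescaled (2). On $\{E_j>b\}$, take a solution $(q,v')$ of (6) with energy $b$, and a constant $\gamma>1$. Along it,
$$\nabla_t\bigl[\partial\Phi_j(q,\gamma v',b)\bigr]=DL_j(q,v')=\gamma^{-1}D\Phi_j(q,\gamma v',b).$$
Expanding the left side and multiplying by $\gamma$ gives (8) at $v=\gamma v'$.

Taking $t=1+2|v|$ and using (7) gives
$$b\le\Phi_j\le(1+2|v|)(b+2).$$
Fix a compact set of $(v,b)$ with $b>0$. By convexity and concavity, the following are bounded there, uniformly in $q$ and $j$:

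- the Lipschitz constants of $\Phi_j$ in $(v,b)$, and hence the functions $\gamma_j$;
- the $L^1(dv\,db)$ norms of $\partial^2\Phi_j$, $M_j$ and $\hat A_j$.

### Step 3. The limit is parallel

Since $\nabla=T_j^{-1}D$, these bounds and (9) give
$$\nabla\Psi_j(q,\cdot,\cdot)\to0\quad\text{in }L^1_{\rm loc},\text{ uniformly in }q.\tag{10}$$
Fix $q_0\in S$. Pass to a subsequence such that $\Phi_j(q_0,\cdot,\cdot)$ converges locally uniformly, and call the limit $\Phi$.

Take any paths of bounded length from $q_0$ to points $q_j$, and identify the fibres by parallel transport. Let $\Phi'$ be a subsequential limit of $\Phi_j(q_j,\cdot,\cdot)$. Integrating (10) along the paths gives $(\vartheta-1)(\Phi'-\Phi)=0$. So $\Phi'-\Phi$ is positively 1-homogeneous in $v$. By (7), both limits satisfy
$$b\le\Phi(z+w,b)\le b+2|w|^{1+\mu}\qquad(z\in\mathcal F,\ w\in\mathcal K,\ |w|\le1/2).\tag{11}$$
Their difference is therefore $o(|v|)$ at the origin, and must vanish.

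Applying this to loops shows that $\Phi$ is holonomy invariant. It therefore extends to a parallel function on $TS\times(0,\infty)$. Applying it to arbitrary points $q_j$ shows that $\Phi_j\to\Phi$ locally uniformly in $(v,b)$, uniformly in $q$. Put $\Psi=\vartheta\Phi-\Phi$.

The tensors $M_j$ and $\hat A_j$ also converge. To see this, we use two identities between distributions in $(v,b)$:
$$2(M_j)_{ik}=\partial_i(\partial_b\Phi_j\,\partial_k\Phi_j)+\partial_k(\partial_b\Phi_j\,\partial_i\Phi_j)-\partial_b(\partial_i\Phi_j\,\partial_k\Phi_j),\tag{12}$$
$$\hat A_j=\partial^2\Psi_j-\vartheta M_j.\tag{13}$$
The first is the product rule. For the second, apply the product rule to the Lipschitz function $\gamma_j$ and the piecewise smooth tensor $\partial^2\Phi_j$. We have
$$\vartheta\gamma_j=\mathbf 1_{\{E_j>b\}}\gamma_j,\qquad \vartheta\,\partial^2\Phi_j=\partial^2\Psi_j-\partial^2\Phi_j.$$
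Since $\gamma_j=1$ on the support of the measure $\partial^2\Psi_j$, this gives (13).

Along any sequence of transported fibres, convexity and concavity imply that $\partial\Phi_j$ and $\partial_b\Phi_j$ converge at every point where $\Phi$ is differentiable. The convergence is thus almost everywhere and locally bounded. By (12) and (13), there are parallel distributions $M$ and $\hat A$ such that
$$M_j\to M,\qquad \hat A_j\to\hat A.$$
Because the sequence of fibres was arbitrary, the fibre integrals against any test tensor on $TS\times(0,\infty)$ converge uniformly in $q$. The limits are matrix-valued measures, with
$$0\le\hat A\le\partial^2\Phi\le M,\qquad \hat Av=\partial\Psi.\tag{14}$$

### Step 4. The null directions of the limit

Define the parallel subbundle
$$\mathcal N=\{a:\partial_a\Phi\equiv0\text{ as a function of }(v,b)\}.$$
A finite convex function that is constant on a line is constant on every parallel line. So (11) gives $\mathcal F\subset\mathcal N$.

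Moreover, $\mathcal N\ne TS$. There are points with $|w_j|\le1$ and $L_j(q_j,w_j)=1$. By convexity, $L_j(q_j,sw_j)\ge1$ for $s\ge1$. Considering $t\le2$ and $t\ge2$ separately, we get $\Phi_j(q_j,2w_j,1)\ge2$. Since $\Phi(0,1)=1$, the function $\Phi(\cdot,1)$ is not constant.

We also need the criterion
$$\partial_a\Psi\equiv0\quad\Longrightarrow\quad a\in\mathcal N.\tag{15}$$
Indeed, $\partial_a\Psi=\vartheta\,\partial_a\Phi$, so the hypothesis makes $\partial_a\Phi$ invariant under dilations. By (11) and convexity, $|\partial\Phi|\le C|v|^\mu$ almost everywhere near $v=0$. Hence $\partial_a\Phi=0$.

It remains to prove that $B\mathcal N^\perp=0$ and $Y\mathcal N\subset\mathcal N$. Then $\mathcal F\oplus\mathcal N^\perp$ is admissible and strictly larger than $\mathcal F$.

In the next two steps, $\int$ without a domain means integration over $(v,b)$ in one fibre. A *cutoff* is a nonnegative test function depending only on $|v|$ and $b$.

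### Step 5. $B$ vanishes on $\mathcal N^\perp$

For a cutoff $\chi$, the fibre vector field $\chi Bv$ has zero divergence. Pair (8) with it and integrate by parts in $v$. Since $T_jB=\rho_jB$, we obtain
$$\int\chi M_j(Yv-\gamma_ju_j,Bv)=2\int\chi D_{Bv}\Phi_j=2\rho_j\sum_i\langle\nabla_{Be_i}Z_j,e_i\rangle,$$
where $Z_j=\int\chi\Phi_j\,v$. By (H1), the integral over $S$ is zero. Letting $j\to\infty$ gives
$$\int_S\int\chi M(Yv,Bv)=0.$$

The bilinear form $\Theta(Y_1,Y_2)=\int\chi M(Y_1v,Y_2v)$ is parallel. By (H2), the continuous nonnegative function $\Theta(B,B)$ has integral zero, so it vanishes. As $\chi$ is arbitrary, (14) gives $\partial^2\Phi(Bv,Bv)=0$ on every fibre. By positivity, $\partial^2\Phi(Bv,e_i)=0$ for every $i$.

Apply $\partial_{Be_i}$ to the last identity and sum over $i$. The third derivatives cancel because $B$ is skew, leaving
$$\sum_i\partial^2\Phi(Be_i,Be_i)=0.$$
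Positivity now gives $(\partial^2\Phi)B=0$, and hence $\partial_{Be_i}\Psi=\partial^2\Phi(v,Be_i)=0$. By (15), the image of $B$ lies in $\mathcal N$. Equivalently, $B\mathcal N^\perp=0$.

### Step 6. $Y$ preserves $\mathcal N$

We may assume $m=\operatorname{rank}\mathcal N>0$. We construct two vector fields to which (H3) applies.

For a parallel vector-valued test function $\xi$, equation (9) gives
$$D_a\int\Psi_j\,\xi\ \longrightarrow\ -\frac12\int\bigl(\partial_{Ya}\Psi+\hat A(Yv,a)\bigr)\xi,\tag{16}$$
uniformly over unit vectors $a\in TS$.

Write $v=x+y$ with $x\in\mathcal N^\perp$ and $y\in\mathcal N$. The function $\Psi$ is invariant under translations in $y$. So is $\hat A$, because it is given in terms of $\Phi$ by (12) and (13). Thus $\hat A$ is the product of a measure in $(x,b)$ with Lebesgue measure in $y$. By (14), $\hat A$ annihilates $\mathcal N$.

*The first field.* For a cutoff $\chi$, set
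$$V_j=\int\chi\Psi_j\,y,\qquad P=\frac1m\int\chi|y|^2\hat A.$$
Then $V_j$ is a section of $\mathcal N$, and $P$ is parallel and nonnegative.

We can choose $\chi$ so that $\ker P=\mathcal N$. Indeed, the kernels decrease and stabilize as the sets $\{\chi>0\}$ exhaust the fibre. A vector $a$ in all these kernels satisfies $\hat Aa=0$, so it lies in $\mathcal N$ by (14) and (15).

In (16) with $\xi=\chi y$, the terms odd in $y$ integrate to zero. Rotational symmetry in $y$ then gives
$$\langle D_aV_j,e\rangle\to-\tfrac12\langle PYe,a\rangle\qquad(e\in\mathcal N).\tag{17}$$
In particular, $\operatorname{tr}DV_j\to0$.

*The second field.* Let $\kappa$ be a mollifier in $(v,b)$, radial in $v$ and even in $b$. Let $\chi'$ be a cutoff. For $\kappa$ sufficiently narrow, define
$$W=\kappa*\partial\Psi,\qquad \xi'=\kappa*(\chi'W),\qquad P'=\int\xi'\otimes\partial\Psi=\int\chi'\,W\otimes W.$$
The test function $\xi'$ is parallel and takes values in $\mathcal N^\perp$. By (15), $P'$ has kernel exactly $\mathcal N$ if we first take $\{\chi'>0\}$ large enough and then take $\kappa$ narrow enough. With inverses taken on $\mathcal N^\perp$, put
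$$V_j'=P^{-1}P'^{-1}\int\Psi_j\,\xi'.$$
This is a section of $\mathcal N^\perp$. By (16), $DV_j'$ is uniformly bounded, and
$$D_eV_j'\to-\tfrac12P^{-1}(Ye)^\perp\qquad(e\in\mathcal N),\tag{18}$$
where $(\cdot)^\perp$ denotes projection to $\mathcal N^\perp$.

Since $\mathcal F\subset\mathcal N$, the map $T_j$ preserves $\mathcal N$ and $\mathcal N^\perp$. Also, $\nabla(T_jV)=T_j(DV)T_j^{-1}$ for every vector field $V$. Applying (H3) to $T_jV_j$ and $T_jV_j'$ therefore gives
$$\int_S\operatorname{tr}(DV_j\circ DV_j')=\int_S\operatorname{tr}DV_j\ \operatorname{tr}DV_j'.$$
The right side tends to zero. By (17) and (18), the left side tends to
$$\frac14\int_S\sum_{i=1}^m|(Ye_i)^\perp|^2,$$
where $e_1,\dots,e_m$ is an orthonormal basis of $\mathcal N$. Hence $Y\mathcal N\subset\mathcal N$. This proves Proposition 1. ∎

## 4. Slow growth: proof of Proposition 2

Suppose $B\ne0$. We show that $L$ grows only linearly in some directions, contradicting superlinearity.

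Let $k=\operatorname{rank}\mathcal K$, and write $v=z+w$ with $z\in\mathcal F$ and $w\in\mathcal K$. Let $p$ be the $\mathcal K$-component of $\partial L$, and let $\nabla^{\mathcal K}$ denote differentiation in the directions of $\mathcal K$. Choose a smooth radial probability density $\psi$ supported in the unit ball of $\mathcal F$. Define, on $\mathcal K$,
$$f(q,w)=\int_{\mathcal F_q}\psi(z)L(q,z+w)\,dz,\qquad h=\vartheta f-f.$$
If $\mathcal F=0$, take $f=L$. The function $f$ is nonnegative and superlinear.

Convexity gives $L(q,z+w)\le\frac12L(q,2z)+\frac12L(q,2w)$. The growth hypothesis and the gradient bound for convex functions then give, for $r\ge1$,
$$|p|+|\partial f|\le Cr^\mu,\qquad f+|h|\le Cr^{1+\mu}\qquad(|z|\le1,\ |w|\le r).\tag{19}$$
Below, $\iint$ means integration over $q\in S$ and $w\in\mathcal K_q$.

### Step 1. The function $h$ is nearly parallel along $\mathcal K$

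We claim that every $\mathcal K$-valued test function $\zeta(q,w)$ supported in $|w|\le2$ satisfies
$$\left|\iint\langle\nabla^{\mathcal K}h(q,rw),\zeta(q,w)\rangle\right|\le Cr^\mu\|\zeta\|_{C^2}\qquad(r\ge1).\tag{20}$$

The $\mathcal K$-component of (2) is
$$\nabla_wp-\nabla^{\mathcal K}L+X'p=0,\qquad X'=\nabla_z+\partial_{Yv-u}.$$
The vector field $X'$ preserves the measure $dq\,dv$.

Let $\xi$ be a $\mathcal K$-valued test function supported in $|w|\le2$. Pair the equation with $r^{-k}\psi(z)\xi(q,w/r)$ and integrate by parts over $TS$. Because $Y$ preserves $\mathcal F$ and $\mathcal K$, the $X'$-derivative of this test function is at most $Cr^{-k}\|\xi\|_{C^1}$. Its support has measure at most $Cr^k$. By (19),
$$\left|\iint\bigl\langle\nabla^{\mathcal K}f(q,rw),\ 2\xi+(\operatorname{div}_w\xi)w\bigr\rangle\right|\le Cr^\mu\|\xi\|_{C^1}.$$
Now choose
$$\xi=\tfrac12\bigl[(\operatorname{div}_w\zeta)w-(\vartheta+k+1)\zeta\bigr].$$
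Then $\operatorname{div}_w\xi=-\operatorname{div}_w\zeta$, so
$$2\xi+(\operatorname{div}_w\xi)w=-(\vartheta+k+1)\zeta.$$
The operator $-(\vartheta+k+1)$ is the adjoint of $\vartheta-1$. This proves (20).

### Step 2. A parallel tensor

Let $\Omega=\frac12(YB^T+BY^T)$, which is a section of $\operatorname{Sym}^2\mathcal K$. Let $Q$ be its $L^2$-orthogonal projection onto the parallel sections. By (H2), every parallel symmetric $P$ satisfies
$$\int_S\langle P,Q\rangle=\int_S\langle P,BB^T\rangle.$$
Taking $P$ to be the projection onto the negative eigenspaces of $Q$ shows that $Q\ge0$. Taking $P$ to be the identity shows that $Q\ne0$.

The components of $\sigma$ and $\beta$ mixing $\mathcal F$ with $\mathcal K$ vanish, and both subbundles are parallel. Thus, for $z\in\mathcal F$ and $w,w'\in\mathcal K$,
$$(\nabla_z\sigma)(w,w')=d\sigma(z,w,w')=0,$$
and likewise for $\beta$. Hence $\nabla_z\Omega=0$.

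On $\operatorname{Sym}^2\mathcal K$, split the rough Laplacian as $\Delta=\nabla^*\nabla=\Delta_{\mathcal F}+\Delta_{\mathcal K}$. The two summands commute, because the metric is locally a product. The kernel of $\Delta$ consists of the parallel sections, so $\Omega-Q=\Delta\Xi$ for some smooth $\Xi$. Now
$$\Delta\Delta_{\mathcal F}\Xi=\Delta_{\mathcal F}(\Omega-Q)=0.$$
So $\Delta_{\mathcal F}\Xi$ is parallel. It is also orthogonal to all parallel sections, so it vanishes. Consequently, every smooth section $H$ of $\operatorname{Sym}^2\mathcal K$ satisfies
$$\int_S\langle H,\Omega-Q\rangle=\int_S\langle\nabla^{\mathcal K}H,\nabla^{\mathcal K}\Xi\rangle.\tag{21}$$

### Step 3. An approximate Laplace equation for $h$

Contracting (3) with $B$ gives
$$\langle A,\Omega\rangle=2\sum_i\nabla_{Be_i}\partial_iL.$$
By (H1), $\langle A,\Omega\rangle$ integrates to zero over $TS$ against every parallel test function. The same therefore holds for $\langle\partial^2f,\Omega\rangle$ on $\mathcal K$. It also holds for $\langle\partial^2h,\Omega\rangle$, because $\partial^2h=(\vartheta+1)\partial^2f$ and the adjoint of $\vartheta$ preserves parallel test functions.

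Let $\varphi$ be a parallel test function on $\mathcal K$ supported in $|w|\le2$, and put
$$H(q)=\int h(q,rw)\,\partial^2\varphi(w)\,dw.$$
Two integrations by parts in $w$ give $\int_S\langle H,\Omega\rangle=0$. Apply (21), and then (20) with
$$\zeta=\sum_{i=1}^k\langle\partial^2\varphi,\nabla_{e_i}\Xi\rangle e_i,$$
where $e_1,\dots,e_k$ is a basis of $\mathcal K$. Writing $Q_0=Q/\|Q\|_{\rm op}$, we obtain
$$\left|\iint h(q,rw)\,\langle Q_0,\partial^2\varphi(w)\rangle\right|\le Cr^\mu\|\varphi\|_{C^4}\qquad(r\ge1).\tag{22}$$

### Step 4. A mean value argument

Let $\nu_0$ be the uniform probability measure on the unit sphere of $\mathcal K_q$. Let $G$ be the Green function of the unit ball with pole at the origin, extended by zero. It is integrable and satisfies $\sum_i\partial_i^2G=\nu_0-\delta_0$.

Let $\nu$ and $\mathcal G$ be the images of $\nu_0$ and $G\,dw$ under $Q_0^{1/2}$. These are parallel finite measures supported in the unit ball, and
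$$\langle Q_0,\partial^2\mathcal G\rangle=\nu-\delta_0.$$
Since $Q_0\ne0$, we have $\nu\ne\delta_0$.

For $r\ge1$, set $\eta=r^{-1/(n+5)}$. Let $\kappa_\eta$ be the standard radial mollifier of radius $\eta$. The function $\varphi=\kappa_\eta*\mathcal G$ is parallel and supported in $|w|\le2$, and
$$\|\varphi\|_{C^4}\le C\eta^{-n-4}=Cr\eta.$$

Let $s\in[r,2r]$. Since $s\eta\ge1$, estimate (19) gives $|h(q,sw)|\le Cr^{1+\mu}\eta$ on the support of $\kappa_\eta$. Combining this with (22) at scale $s$ yields
$$\left|\iint h(q,sw)\,(\kappa_\eta*\nu)(w)\right|\le Cr^{1+\mu}\eta.\tag{23}$$

Define
$$F(s)=\frac1s\int_S\int f(q,sw)\,d\nu(w)\,dq,$$
and define $F_\eta$ in the same way with $\kappa_\eta*\nu$ in place of $\nu$. Since
$$\frac d{ds}\frac{f(q,sw)}s=\frac{h(q,sw)}{s^2},$$
estimate (23) gives $|F_\eta(2r)-F_\eta(r)|\le Cr^\mu\eta$. The gradient bound in (19) gives $|F_\eta-F|\le Cr^\mu\eta$ on $[r,2r]$. Therefore
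$$|F(2r)-F(r)|\le Cr^{\frac1{n+6}-\frac1{n+5}}.$$

The exponent is negative, so summing over $r=1,2,4,\dots$ shows that $F(2^j)$ is bounded. But $f$ is nonnegative and superlinear, and $\nu\ne\delta_0$, so $F(s)\to\infty$. This contradiction proves Proposition 2 and completes the proof of Theorem A. ∎

## 5. Surfaces and the rigid body

**Proof of Theorem B.** If $\sigma$ is exact, the usual Lagrangian is hyperregular. Conversely, let a hyperregular $L$ generate (1). We may assume $S$ is oriented, since otherwise $H^2(S;\mathbb R)=0$.

If $A$ is definite, change the sign of $L$ if necessary to make it positive. For every covector $p$, the convex function $L(q,\cdot)-p$ has a critical point and is therefore bounded below. So $L$ is superlinear, and Theorem A applies.

If $A$ is indefinite, the negative eigenspaces of $A(q,0)$ form a line field, so $S$ is a torus. Use a global oriented orthonormal frame to identify each tangent plane with $\mathbb C$. Write
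$$Y\xi=i\,m(q)\xi,\qquad A\xi=\lambda\xi+a\bar\xi,$$
with $m$ and $\lambda$ real. Then $\sigma=m\,d\mathrm{area}$, and indefiniteness implies that $a$ never vanishes on $TS$.

Let $X$ be the vector field of (1) on $TS$. Equation (4) gives $\nabla_ta=ima$. Thus $(d\arg a)(X)-m$ is linear in $v$; it comes from the connection form of the frame. The closed form $d\arg a$ is the sum of an exact form $d\theta$ and the pullback of a 1-form on $S$. Hence
$$X\theta=m+(\text{a function linear in }v).$$

Choose a nonzero test function $\chi\ge0$ supported in $(\max U,\infty)$. Integrate the last identity against the $X$-invariant measure $\chi(\frac12|v|^2+U)\,dq\,dv$. The left side and the linear term integrate to zero. Each fibre has the same mass $2\pi\int\chi$. Therefore $\int_S\sigma=0$, and $\sigma$ is exact. ∎

**Proof of Theorem C.** We first recall the classical formula for $\sigma$. Let $x\in S^2$ be the symmetry axis in the body frame, $\omega$ the angular velocity, and $I=\operatorname{diag}(I_1,I_2,I_3)$. The mechanical connection is $a(x)\cdot\omega$, where $a(x)=Ix/(Ix\cdot x)$. By $\dot x=x\times\omega$ and the Maurer–Cartan equation, its curvature is, up to sign, the round area form multiplied by
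$$\operatorname{tr}_{T_xS^2}(da)-1=\frac{\sum_iI_i(I_1+I_2+I_3-2I_i)x_i^2}{(Ix\cdot x)^2}.$$
So at nonzero momentum, $\sigma$ does not change sign and is not identically zero.

Suppose a regular $L$ generates the system near the zero section. Since $S^2$ has no line field, $A(q,0)$ is definite. Put $\alpha=\partial L(q,0)$. In dimension two, (3) at $v=0$ reads
$$2\,d\alpha+\bigl(\operatorname{tr}A(q,0)\bigr)\sigma=0.$$
Integrating over $S^2$ gives a contradiction. ∎

## 6. The hypotheses

**Example 1: compactness cannot be replaced by completeness.** Let $\Sigma=\Gamma\backslash\mathbb H^2$ be a closed oriented hyperbolic surface. Put
$$S=\Gamma\backslash(\mathbb H^2\times\mathbb H^2),$$
where $\Gamma$ acts diagonally, and give $S$ the complete metric $g=g_1+g_2$. Let $\omega_1,\omega_2$ be the area forms of the two factors.

The form $\sigma=\omega_1-2\omega_2$ is not exact, since its integral over the diagonal copy of $\Sigma$ is nonzero. However, the two projections $S\to\Sigma$ are homotopic along geodesics, so $2\omega_1-2\omega_2=d\alpha$ for some $\alpha$.

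The metric $g'=2g_1+g_2$ has the same Levi-Civita connection as $g$, and $g'(Y\cdot,\cdot)=d\alpha$. Thus the Tonelli Lagrangian $\frac12g'(v,v)-\alpha(v)$ generates (1) with $U=0$.

Since $H^2(S;\mathbb R)=\mathbb R$, the form $\sigma$ is a real multiple of the curvature of a connection on a circle bundle. With the Kaluza–Klein metric on that bundle, we obtain a reduced system in the sense of [K] that has $c\ne0$ and yet has a global Tonelli Lagrangian. So Theorem A cannot follow from Kharlamov's theorem by a local argument.

**Example 2: convexity cannot be dropped from Theorem A(3).** On the flat torus $\mathbb C/(\mathbb Z+i\mathbb Z)$, the equation $\ddot z=i\dot z$ has nonexact $\sigma$. It is generated by the time-periodic, hyperregular, indefinite Lagrangian $\operatorname{Re}(e^{-it}\dot z^2)$. This also shows that Theorem B requires an autonomous Lagrangian.

Beyond Theorems B and C, I make no claim about autonomous regular Lagrangians that are indefinite or not superlinear.

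## References

[AD] I. M. Anderson and T. Duchamp, *On the existence of global variational principles*, Amer. J. Math. 102 (1980), 781–868.

[C] S. S. Chern, *On a generalization of Kähler geometry*, in Algebraic Geometry and Topology, Princeton University Press, 1957, 103–121.

[D] J. Douglas, *Solution of the inverse problem of the calculus of variations*, Trans. Amer. Math. Soc. 50 (1941), 71–128.

[DP] T. Do and G. Prince, *New progress in the inverse problem in the calculus of variations*, arXiv:1412.1810.

[EM] S. G. Elgendi and Z. Muzsnay, *Freedom of h(2)-variationality and metrizability of sprays*, arXiv:1609.06581.

[K] M. P. Kharlamov, *Reduction in mechanical systems with symmetry*, Mekh. Tverd. Tela 8 (1976), 4–18; arXiv:1401.4393.

[L] B. Lackey, *Galilean Cartan connections for second order differential equations with a metric*, arXiv:2611.36637 (2026).

[SW] U. Semmelmann and G. Weingart, *The standard Laplace operator*, arXiv:1708.04775.

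[T] F. Takens, *A global version of the inverse problem of the calculus of variations*, J. Differential Geom. 14 (1979), 543–562.
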